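\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Sharp Moment Estimates for the Fibonacci Quantum Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

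\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the moments of the position operator for quantum walks on the integers whose generalized eigenfunctions satisfy a doubling condition. The estimate holds at every time and involves no time average. The Fibonacci quantum walk satisfies the condition for all coins and all phases, and its moments are given by an explicit integral involving the spectral measure and the density of states. As a consequence, time averaging does not change the transport exponents, and the phase-averaged exponents are the multifractal dimensions of the density of states, as Pi\'echon predicted for the Fibonacci chain. For rotation coins we compute the phase-averaged exponents of all orders from the trace map, and we show that transport is anomalous for all pairs of distinct angles off one explicit curve.
\end{abstract}

\maketitle

\section{Introduction}

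The subject of this paper is the spreading of a quantum walk on the integers. Such a walk is a unitary operator $U$ on $\ell^2(\Z)\otimes\C^2$, built from a sequence of $2\times2$ coins, and we follow a finitely supported unit vector $\psi$ under the iterates $U^k$. Spreading is measured by the moments $|X|^p_\psi(k)$ of the position operator, by their growth exponents $\beta^\pm_\psi(p)$, and by the exponents $\tilde\beta^\pm_\psi(p)$ of their time averages. Our aim is to replace the known inequalities for these quantities by sharp estimates.

Damanik, Fillman, and Vance \cite{DFV} bounded $\tilde\beta^-_\psi(p)$ and $\tilde\beta^+_\psi(p)$ from below by the Hausdorff and packing dimensions of the spectral measure $\mu_\psi$, in analogy with the self-adjoint results of \cite{G,GSB2,L}. In combination with \cite{DMY2}, this gave a positive lower bound, independent of $p$, for the time-averaged exponents of the Fibonacci quantum walk. Damanik, Fillman, and Ong \cite{DFO} later derived upper and lower bounds from transfer matrix estimates and established anomalous transport for this walk in an asymptotic regime of the coins.

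More is known about the Fibonacci Hamiltonian. Damanik, Gorodetski, and Yessen \cite{DGY} computed $\lim_{p\to\infty}\tilde\beta^\pm(p)$ from the trace map, and the time average has been removed from the upper bounds \cite{DLLY,DT}. At finite $p$, Pi\'echon \cite{P} predicted that the exponent is the generalized dimension of order $1-p$ of the density of states. A relation of this form was found by Mantica \cite{M} for Jacobi matrices associated with Julia sets and proved for them in \cite{BSB,GSB1}. One of the two inequalities was proved for Harper-type models in \cite{BGS}, by a method that does not cover the Fibonacci chain. For neither Fibonacci model are we aware of an earlier determination of the exponents at finite $p$, or of a power-law lower bound valid at all times.

We prove that for the Fibonacci quantum walk, with any two coins having non-zero diagonal entries and any phase $\omega$,
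\begin{equation}\label{e.intro}
|X|^p_{\omega,\psi}(k)\asymp\int\frac{\dd\mu_{\omega,\psi}(z)}{\nu(B(z,1/k))^{p}}\qquad\text{for all }p>0,\ k\ge1 .
\end{equation}
Here $\nu$ is the density of states measure, $B(z,\eps)$ is the arc of radius $\eps$ about $z$, and the implied constants depend on neither $k$ nor $\omega$. It follows that $\beta^\pm=\tilde\beta^\pm$, and averaging over $\omega$ gives Pi\'echon's formula for the walk. For the rotation coins of \cite{DFV}, we then show that the phase-averaged exponents exist as limits and equal
\[
\sup_\mm\frac{\log\phi-p^{-1}(\log\phi-h(\mm))}{\chi(\mm)} .
\]
In this formula $\phi$ is the golden mean, $\mm$ runs over invariant measures of the trace map on the surfaces selected by the spectrum, and $h(\mm)$ and $\chi(\mm)$ are the entropy and the Lyapunov exponent. We also identify the limit $p\to\infty$ for every phase and the limit $p\to0$ for almost every phase.

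The proof of \eqref{e.intro} treats transport as a problem of approximating $z^k$ by polynomials in $L^2$ of the spectral measure. The upper and lower bounds correspond to the Jackson and Bernstein inequalities; see \cite{MT} for such inequalities with doubling weights on an interval. The length scale we use goes back to Jitomirskaya and Last \cite{JL} and to Killip, Kiselev, and Last \cite{KKL}. No time average is needed because the spectral measure cannot concentrate near a few points of an arc of length $1/k$, so that the phases $z^k$ never realign on such an arc.

Section~\ref{s.2} fixes notation and introduces the doubling property. In Section~\ref{s.3} we prove the two-sided estimate for every walk with this property (Theorem~\ref{t.general}). In Section~\ref{s.4} we verify the property for the Fibonacci walk, deduce \eqref{e.intro} (Theorem~\ref{t.fib}), and evaluate the exponents (Theorem~\ref{t.exponents}).

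\section{Preliminaries and Basic Definitions}\label{s.2}

Let $C_n=(c_n^{ij})\in U(2)$, $n\in\Z$, be coins with non-zero diagonal entries. For $\psi\in\Hi=\ell^2(\Z)\otimes\C^2$, let $\psi_1(n)$ and $\psi_2(n)$ be the coefficients of $|n\rangle\otimes|\!\uparrow\rangle$ and $|n-1\rangle\otimes|\!\downarrow\rangle$, and put $\psi(n)=(\psi_1(n),\psi_2(n))^\top$. The usual update rule then reads
\begin{equation}\label{e.update}
\begin{pmatrix}(U\psi)_1(n+1)\\ (U\psi)_2(n)\end{pmatrix}=C_n\begin{pmatrix}\psi_1(n)\\ \psi_2(n+1)\end{pmatrix}.
\end{equation}
For $\|\psi\|=1$ and $p>0$, define
\[
|X|^p_\psi(k)=\sum_n(|n|^p+1)\,|(U^k\psi)(n)|^2,\qquad
\beta^+_\psi(p)=\limsup_{k\to\infty}\frac{\log|X|^p_\psi(k)}{p\log k}.
\]
The lower limit gives $\beta^-_\psi(p)$, and the Ces\`aro means of the moments give $\tilde\beta^\pm_\psi(p)$. The labeling of the basis in \cite{DFV} changes the moments only by bounded factors.\footnote{The matrix used in \cite{DFV} is the transpose of $U$. For rotation coins, the two are conjugate by a permutation that moves each basis vector by one site.}

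We write $\Sigma$ for the spectrum of $U$, $\mu_f$ for the spectral measure of $f\in\Hi$, and $B(z,\eps)=\{ze^{it}:|t|\le\eps\}$. The $\ell^2$ norm over $I\subseteq\Z$ is $\|\cdot\|_I$. For $v\in\C^2$, let $\delta_0v$ be the vector with value $v$ at $0$ and value zero elsewhere. The matrix spectral measure $M$ is defined by $v^*M(\cdot)v=\mu_{\delta_0v}$. A $\C^2$-valued polynomial $P(w)=\sum w^lv_l$ determines the vector $[P]=\sum U^l\delta_0v_l$, and $\dd\mu_{[P]}=P^*\,\dd M\,P$. Solving \eqref{e.update} for the basis vectors at $n\pm1$ in terms of those at $n$, we find by induction that
\begin{equation}\label{e.cyclic}
\operatorname{supp}\psi\subseteq[-r,r]\quad\Longrightarrow\quad U^r\psi=[P]\text{ with }\deg P\le2r .
\end{equation}

A \emph{solution at} $\zeta\ne0$ is a sequence $u:\Z\to\C^2$ with $Uu=\zeta u$. Equivalently, $u(n+1)=T_n(\zeta)u(n)$, where
\[
T_n(\zeta)=\frac1{c_n^{22}}\begin{pmatrix}\zeta^{-1}\det C_n&c_n^{12}\\-c_n^{21}&\zeta\end{pmatrix}.
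\]
We have $|\det T_n|=1$, and for $|\zeta|=1$ the matrix $T_n$ preserves the form $J=\diag(1,-1)$. Let $T(n,m;\zeta)$ be the matrix taking $u(m)$ to $u(n)$. For a finite interval $I\subset\Z$, put
\[
Q_I(\zeta)=\sum_{n\in I}T(n,0;\zeta)^*T(n,0;\zeta),\qquad \tau(\zeta,I)=\sqrt{\det Q_I(\zeta)},
\]
so that $\|u\|_I^2=u(0)^*Q_Iu(0)$. The adjugate is linear and order preserving on Hermitian $2\times2$ matrices. Therefore
\begin{equation}\label{e.HS}
\sum_{n,m\in I}\|T(n,m;\zeta)\|_{\mathrm{HS}}^2=\tr(Q_I\adj Q_I)=2\tau(\zeta,I)^2 .
\end{equation}
In particular, $\tau(\zeta,I)\ge|I|$, and $\tau(\zeta,I)$ depends only on the coins in $I$. We abbreviate $Q_N=Q_{[-N,N]}$ and $\tau(\zeta,N)=\tau(\zeta,[-N,N])$, and we set
\[
L(z,\eps)=\min\{N\ge1:\tau(z,N)\ge1/\eps\},\qquad z\in\Sigma,\ 0<\eps\le4 .
\]

\begin{defi}
The walk has the \emph{doubling property} if there is $C_0$ such that $\|u\|_I\le C_0\|u\|_{I'}$ for every $z\in\Sigma$, every solution $u$ at $z$, and any two adjacent intervals $I,I'$ of the same length.
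\end{defi}

The letters $c,C$ denote positive constants that may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$, and we compare Hermitian matrices as quadratic forms.

\section{Transport and the Doubling Property}\label{s.3}

\subsection{The Inhomogeneous Equation}

The two lemmas of this subsection hold for every walk. Spectral parameters are taken in the annulus $1/2\le|\zeta|\le2$.

\begin{lemma}\label{l.perturb}
Suppose $|\zeta-\zeta'|\,\tau(\zeta,I)\le1/20$. If $u$ and $u'$ are solutions at $\zeta$ and $\zeta'$ that agree at a point of $I$, then $\|u'-u\|_I\le\frac17\|u'\|_I$. Consequently, for arbitrary $\zeta,\zeta'$,
\begin{equation}\label{e.taucompare}
\tau(\zeta,I)\ge\min\Big\{\frac1{20|\zeta-\zeta'|},\ \frac{\tau(\zeta',I)}2\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
With $w=\zeta'/\zeta$, we have $\diag(w,1)u'(n+1)=T_n(\zeta)\diag(1,w)u'(n)$. Iterating from the common point, we obtain
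\[
u'(n)-u(n)=\sum_{l\in I}T(n,l;\zeta)E_{n,l}u'(l),\qquad n\in I,
\]
with diagonal matrices $E_{n,l}$ of norm at most $|w-1|\le2|\zeta-\zeta'|$. The first claim follows from \eqref{e.HS}. It implies $\tau(\zeta',I)\le2\tau(\zeta,I)$ under the stated hypothesis, and this gives \eqref{e.taucompare}.
\end{proof}

The next lemma lets us divide a vector by $U-\zeta$ and cut off a solution. The cost of the cutoff is $1/\tau(\zeta,I)$, which can be far smaller than the cost $1/|I|$ of a smooth cutoff.

\begin{lemma}\label{l.inhom}
{\rm (a)} If $0\in I$ and $f$ is supported in $I$, then $f=\delta_0v+(U-\zeta)\xi$, where $v\in\C^2$, $\xi$ is supported in $I$, and $\|\xi\|\le3\tau(\zeta,I)\|f\|$.

{\rm (b)} Suppose $(U-\zeta)y$ vanishes on $I$. Then there is $\tilde y$ such that the pair $(\tilde y,(U-\zeta)\tilde y)$ equals $(y,(U-\zeta)y)$ to the left of $I$ and vanishes to the right of $I$, and
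\[
\|\tilde y\|_I\le3\|y\|_I,\qquad\|(U-\zeta)\tilde y\|_I\le2\|y\|_I/\tau(\zeta,I).
\]
The same is true with left and right interchanged.
\end{lemma}

\begin{proof}
Put $\xi^-(n)=\xi(n)+\zeta^{-1}(f_1(n),0)^\top$ and $\xi^+(n)=\xi(n)+\zeta^{-1}(0,f_2(n))^\top$. By \eqref{e.update}, the equation $(U-\zeta)\xi=f$ is equivalent to $\xi^-(n+1)=T_n(\zeta)\xi^+(n)$ for all $n$. Note that
\[
\xi^+(n)-\xi^-(n)=-\zeta^{-1}Jf(n),\qquad \xi(n)=(\xi_1^+(n),\xi_2^-(n))^\top .
\]
For $f$ supported in $I$, the sequence $\xi$ that solves this equation and vanishes to the left of $I$ is thus given by
\begin{equation}\label{e.volterra}
\xi^-(n)=-\zeta^{-1}\sum_{m<n}T(n,m;\zeta)Jf(m).
\end{equation}

(a) Use \eqref{e.volterra} for $n\le0$, and use $\xi^+(n)=\zeta^{-1}\sum_{m>n}T(n,m;\zeta)Jf(m)$ for $n\ge0$. The resulting $\xi$ is supported in $I$, and $(U-\zeta)\xi$ differs from $f$ only at $0$. Since $|\xi(n)|\le|\zeta|^{-1}\sum_m\|T(n,m;\zeta)\||f(m)|$, the bound follows from \eqref{e.HS}.

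(b) On $I$, the sequence $y$ agrees with a solution $u$. Replacing $y$ by $u$ to the right of $I$, we may assume that they agree there as well. Consider the map $Rf=\sum_{m\in I}T(0,m;\zeta)Jf(m)$. We have $RR^*=\adj Q_I=\tau^2Q_I^{-1}$, where $\tau=\tau(\zeta,I)$. Hence there is $f$ supported in $I$ with $Rf=\zeta u(0)$ and $\|f\|=|\zeta|\,\|u\|_I/\tau$. The corresponding $\xi$ in \eqref{e.volterra} equals $-u$ to the right of $I$, and $\|\xi\|_I\le\sqrt2\|u\|_I$ by \eqref{e.HS}. Take $\tilde y=y+\xi$. For the mirror statement, subtract $\tilde y$ from the original $y$.
\end{proof}

\subsection{Spectral Measures of Small Arcs}

For the rest of Section~\ref{s.3} we assume the doubling property. Constants depend only on $C_0$, on $p$, and on the degrees of the polynomials involved.

If $I'$ is adjacent to $I$ and has the same length, then
\[
(1+C_0^{-2})Q_I\le Q_{I\cup I'}\le(1+C_0^2)Q_I
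\]
on $\Sigma$. Iteration yields exponents $0<\kappa<D$ such that
\begin{equation}\label{e.growth}
c\,(|I'|/|I|)^\kappa\,Q_I(z)\le Q_{I'}(z)\le C\,(|I'|/|I|)^D\,Q_I(z),\qquad I\subseteq I',\ z\in\Sigma .
\end{equation}
The same inequalities hold for $\adj Q$ and for $\tau$. Put $\gamma=\kappa/D$. From \eqref{e.growth} and \eqref{e.taucompare} we obtain, for $z,w\in\Sigma$ and $0<r\le1$,
\begin{gather}
\tau(z,L(z,\eps))\asymp\frac1\eps,\qquad cr^{-1/D}\le\frac{L(z,r\eps)}{L(z,\eps)}\le Cr^{-1/\kappa},\label{e.L1}\\
L(w,\eps)\asymp L(z,\eps)\quad\text{if }|w-z|\le\eps.\label{e.L2}
\end{gather}
Lemma~\ref{l.perturb}, applied on $I$ and on $I'$, also shows that solutions $u$ at $\zeta$ obey
\begin{equation}\label{e.complexdoubling}
\|u\|_{I'}\le C\|u\|_I\quad\text{if }I\subseteq I',\ |I'|\le5|I|,\text{ and }|\zeta-z|\,\tau(z,I')\le\tfrac1{20}\text{ for some }z\in\Sigma .
\end{equation}

Estimates of the following type for Weyl functions are found in \cite{JL,KKL}. We need a version for the measure itself, in matrix form.

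\begin{prop}\label{p.measure}
For $z\in\Sigma$, $0<\eps\le4$, and $L=L(z,\eps)$,
\[
M(B(z,\eps))\asymp\int\frac{\eps^2\,\dd M(w)}{|w-z|^2+\eps^2}\asymp Q_L(z)^{-1}.
\]
\end{prop}

\begin{proof}
Fix $v\in\C^2$, and put $B=B(z,\eps)$ and $R=(|U-z|^2+\eps^2)^{-1/2}$. Let $u_N$ be the solution at $z$ with $u_N(0)=Q_N^{-1}v$, and let $a_N=\|u_N\|_{[-N,N]}$, so that $a_N^2=v^*Q_N^{-1}v$. Clearly $\mu_{\delta_0v}(B)\le2\eps^2\|R\delta_0v\|^2$.

Let $f$ be the restriction of $u_L$ to $[-L,L]$, and write $f=\delta_0v'+(U-z)\xi$ as in Lemma~\ref{l.inhom}(a). Pairing with an arbitrary solution $u$ at $z$ gives $u(0)^*v'=\langle u,f\rangle=u(0)^*v$. Thus $v'=v$, and
\begin{equation}\label{e.poisson}
\eps\|R\delta_0v\|\le\|f\|+\eps\|\xi\|\le Ca_L .
\end{equation}

For the opposite bound, let $N=AL$ with a large integer $A$. Cut off $u_N$ on $(N,2N]$ and on $[-2N,-N)$ by Lemma~\ref{l.inhom}(b). The result $\tilde u$ satisfies $\|\tilde u\|\le Ca_N$ and $\|(U-z)\tilde u\|\le Ca_N/\tau(z,N)$. Splitting the spectral integral into $B$ and its complement, we get
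\[
a_N^2=\langle\tilde u,\delta_0v\rangle\le Ca_N\,\mu_{\delta_0v}(B)^{1/2}+\frac{Ca_N}{\tau(z,N)}\|R\delta_0v\| .
\]
Since $\tau(z,N)^2a_N^2=v^*(\adj Q_N)v$, the estimates \eqref{e.poisson} and \eqref{e.growth} give
\[
\|R\delta_0v\|\le C\tau(z,L)a_L\le CA^{-\kappa/2}\tau(z,N)a_N .
\]
If $A$ is a sufficiently large constant, we conclude that $\mu_{\delta_0v}(B)\ge ca_N^2\ge ca_L^2$.
\end{proof}

We have $Q_L^{-1}\asymp\eps^2\adj Q_L$. Hence \eqref{e.growth} and \eqref{e.L1} imply
\begin{equation}\label{e.Mdoubling}
cr^{2-\gamma}M(B(z,\eps))\le M(B(z,r\eps))\le Cr^\gamma M(B(z,\eps)),\qquad z\in\Sigma,\ 0<r\le1 .
\end{equation}
In particular, $M(B(z,\eps))\ge c\eps^2$. Moreover, there is $\lambda\in(0,\frac12]$ such that $\Sigma$ meets $B(z,\eps)\setminus B(z,\lambda\eps)$ for all $z\in\Sigma$ and $0<\eps\le4$.

The next lemma is what allows us to dispense with time averages.

\begin{lemma}\label{l.norms}
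For each $m$ there is $\eps_0>0$ with the following property. Let $z\in\Sigma$, $\eps\le\eps_0$, $B=B(z,\eps)$, $H=M(B)$, and $|v|_H=|H^{1/2}v|$. For $a_l,b_l\in\C^2$, define $g$ on $B$ by
\[
g(w)=\sum_{l=0}^m(a_le^{it}+b_l)\Big(\frac{w-z}\eps\Big)^l,\qquad w=ze^{i\eps t},\ |t|\le1 .
\]
Then $\big(\int_Bg^*\,\dd M\,g\big)^{1/2}\asymp\sum_l(|a_l|_H+|b_l|_H)$.
\end{lemma}

\begin{proof}
Replace $M$ by $H^{-1/2}MH^{-1/2}$ and $g$ by $H^{1/2}g$, and use $t$ as the variable. We obtain a matrix measure $\tilde M$ on $[-1,1]$ whose total mass is the identity, and the upper bound is clear. By \eqref{e.Mdoubling}, for each $j\ge1$ there is a point $t_j$ with
\begin{equation}\label{e.tj}
\lambda^{j+1}\le|t_j|\le\lambda^j,\qquad\tilde M([t_j-r,t_j+r])\ge cr^{2-\gamma}\quad\text{for }0<r\le\tfrac12 .
\end{equation}

Suppose the lower bound fails along a sequence with $\eps\to0$. Normalize the coefficients and pass to a subsequence along which they converge, as do $z$, each $t_j$, and (weakly) $\tilde M$. The limit measure still satisfies \eqref{e.tj}. The limit function $g(t)=\sum(a_le^{it}+b_l)(izt)^l$ is entire and not identically zero, and $\int g^*\,\dd\tilde M\,g=0$. Integrating over $[t_j-r,t_j+r]$, we find
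\[
cr^{2-\gamma}|g(t_j)|^2\le\int_{t_j-r}^{t_j+r}(g(t_j)-g)^*\,\dd\tilde M\,(g(t_j)-g)\le Cr^2 .
\]
Letting $r\to0$ gives $g(t_j)=0$ for every $j$. This is impossible, since the $t_j$ accumulate at $0$.
\end{proof}

Taking all $a_l=0$, we see that for $\deg P\le m$,
\begin{equation}\label{e.poly}
\mu_{[P]}(B(z,\eps))^{1/2}\asymp\sum_l\eps^l\,|P^{(l)}(z)|_H\ge c\,\eps^{m+1}\|[P]\| .
\end{equation}
This remains true for $\eps_0<\eps\le4$, because $H$ is then comparable to the identity.

\subsection{The Upper Bound}

We begin with an estimate in the spirit of Combes and Thomas \cite{CT}, adapted to the scale $L$.

\begin{lemma}\label{l.decay}
Let $1/2\le|\zeta|\le2$, let $z$ be a point of $\Sigma$ nearest to $\zeta$, and suppose that $d=|\zeta-z|>0$. For $N\ge1$, put $\sigma=C\exp(-c(N/L(z,d))^\gamma)$, and let $y\in\Hi$.

{\rm (a)} If $(U-\zeta)y$ vanishes on $[-2N,2N]$, then $\|y\|_{[-N,N]}\le\sigma\|y\|$.

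{\rm (b)} If $(U-\zeta)y$ is supported in $[-N,N]$, then $\|y\|_{\Z\setminus[-2N,2N]}\le\sigma\|y\|$.
\end{lemma}

\begin{proof}
We may assume $N\ge L=L(z,d)$. Split $(N,2N]$ into $r=\lfloor(N/L)^\gamma\rfloor$ consecutive intervals $I_1,\dots,I_r$ of length at least $N/2r$. By \eqref{e.growth},
\[
\tau(z,\pm I_j)\ge cr^{-D}(N/L)^\kappa\,\tau(z,L)\ge c/d,
\]
and hence $\tau(\zeta,\pm I_j)\ge c/d$ by \eqref{e.taucompare}.

Cut off $y$ on $I_j$ and $-I_j$, keeping the inner part in case (a) and the outer part in case (b). The result satisfies
\[
d\|\tilde y\|\le\|(U-\zeta)\tilde y\|\le Cd\,\|y\|_{I_j\cup-I_j}.
\]
Thus, adding $I_j\cup-I_j$ to the region that was kept increases the norm of $y$ on it by a factor of at least $1+c$. Applying this for $j=1,\dots,r$ proves both claims.
\end{proof}

\begin{prop}\label{p.upper}
If $\psi=[P]$ is a unit vector with $\deg P\le m$, then for all $k,N\ge1$,
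\[
\sum_{|n|>4N+1}|(U^k\psi)(n)|^2\le C\int\exp\big(-c\,(N/L(w,1/k))^\gamma\big)\,\dd\mu_\psi(w).
\]
\end{prop}

\begin{proof}
Write $G_\zeta=(U-\zeta)^{-1}$. The polynomial
\[
F(\zeta)=\sum_{l=0}^m\frac{(-1)^lk!}{(k+l+1)!}\,\zeta^{k+l+1}P^{(l)}(\zeta)
\]
satisfies $F'(\zeta)=\zeta^kP(\zeta)$. By Cauchy's formula,
\[
U^k\psi=\frac1{2\pi i}\oint G_\zeta^2\,\delta_0F(\zeta)\,\dd\zeta,\qquad\zeta=(1+1/k)e^{i\theta}.
\]
Associate $z$, $d$, and $\sigma$ with $\zeta$ as in Lemma~\ref{l.decay}. Note that $1/k\le d\le3$.

Let $\eta$ be a unit vector supported in $|n|>4N+1$, and put $h=G_\zeta^*\eta$ and $y=G_\zeta\delta_0F(\zeta)$. Then $(U-1/\bar\zeta)h=-U\eta/\bar\zeta$ vanishes on $[-4N,4N]$, and $1/\bar\zeta$ has distance $d/|\zeta|$ from $\Sigma$. We apply Lemma~\ref{l.decay}(a) to $h$ on $[-2N,2N]$ and Lemma~\ref{l.decay}(b) to $y$ on the complement. After adjusting the constants in $\sigma$, this gives $|\langle h,y\rangle|\le\sigma\|h\|\|y\|$. By the spectral theorem, $\int\|h\|^2\,\dd\theta\le Ck$. Therefore
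\begin{equation}\label{e.bilinear}
|\langle\eta,U^k\psi\rangle|^2\le Ck\int_0^{2\pi}\sigma^2\|y\|^2\,\dd\theta .
\end{equation}

Let $H=M(B(z,d))$. For $w\in\Sigma$ we have $|w-\zeta|\ge\max\{d,|w-z|/2\}$, so $\|y\|\le Cd^{-1}|F(\zeta)|_H$ by Proposition~\ref{p.measure}. Taylor expansion at $z$ and \eqref{e.poly} give
\[
|F(\zeta)|_H\le\frac Ck\sum_ld^l|P^{(l)}(z)|_H\le\frac Ck\,\mu_\psi(B(z,d))^{1/2}.
\]
For $w\in\Sigma\cap B(z,d)$, we have $|w-\zeta|\le2d$ and $L(z,d)\le CL(w,d)\le CL(w,1/k)$. Hence the right-hand side of \eqref{e.bilinear} is at most
\[
C\int\exp\big(-c\,(N/L(w,1/k))^\gamma\big)\Big(\frac1k\int_0^{2\pi}\frac{\dd\theta}{|w-\zeta|^2}\Big)\dd\mu_\psi(w).
\]
The expression in the large parentheses is bounded, and the proposition follows.
\end{proof}

\subsection{The Lower Bound}

Fix $p>0$ and an integer $m$ with $2\kappa(m-1)\ge p+1$. Given $k\ge1$, choose a maximal subset $\{z_i\}$ of $\Sigma$ that is $1/k$-separated in arc length. Put $B_i=B(z_i,1/k)$ and $L_i=L(z_i,1/k)$. The arcs $B_i$ cover $\Sigma$ with bounded overlap. On $\Hi$ we define the seminorms
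\[
\osc_i(f)=\inf_{\deg R\le m}\mu_{f-[R]}(B_i)^{1/2}.
\]

\begin{lemma}\label{l.bernstein}
If $f$ is supported in $[-N,N]$, $N\ge1$, then
\[
\sum_i\max\{1,L_i/N\}^{p+1}\osc_i(f)^2\le C\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The terms with $L_i\le N$ are handled by $\osc_i(f)^2\le\mu_f(B_i)$. Suppose $L_i>N$. Put $\tau=\tau(z_i,N)$, so that $\tau\le Ck(N/L_i)^\kappa$. Let $\zeta=(1+\eps)z_i$ with $\eps=1/(20\tau(z_i,2N))$. Then $\eps\asymp1/\tau\ge c/k$.

Write $f=\delta_0v+(U-\zeta)\xi$ as in Lemma~\ref{l.inhom}(a). We claim that
\begin{equation}\label{e.localdivision}
\|\xi\|\le C\|G_\zeta f\| .
\end{equation}
Indeed, $y=G_\zeta\delta_0v=G_\zeta f-\xi$ agrees with $G_\zeta f$ outside $[-N,N]$. It also agrees with a solution $u^+$ at $\zeta$ for $n>0$ and with a solution $u^-$ for $n<0$. By the proof of Lemma~\ref{l.inhom}, $|y(0)|\le|u^+(0)|+|u^-(0)|$. Applying \eqref{e.complexdoubling} to $u^\pm$ gives
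\[
\|y\|_{[-N,N]}\le C\|y\|_{\{N<|n|\le2N\}}\le C\|G_\zeta f\|,
\]
which proves \eqref{e.localdivision}.

Now divide $\xi$ by $U-z_i$ a total of $m$ times. We obtain
\[
f=[R]+(U-\zeta)(U-z_i)^m\xi',\qquad\deg R\le m,\quad\|\xi'\|\le(3\tau)^m\|\xi\| .
\]
For $w\in B_i$, we have $|w-z_i|\le1/k$ and $|w-\zeta|\le C/\tau$. Thus
\[
\osc_i(f)\le\frac Ck\Big(\frac\tau k\Big)^{m-1}\|G_\zeta f\|\le\frac Ck\Big(\frac N{L_i}\Big)^{(p+1)/2}\|G_\zeta f\| .
\]
Since $\eps\ge c/k$, it follows that
\[
(L_i/N)^{p+1}\osc_i(f)^2\le C\int\frac{\dd\mu_f(w)}{1+k^2|w-z_i|^2}.
\]
The sum over $i$ of the integrands is bounded, because the $z_i$ are $1/k$-separated.
\end{proof}

\begin{theorem}\label{t.general}
Suppose the walk has the doubling property. Then for every $p>0$, every unit vector $\psi$ supported in $[-r,r]$, and every $k\ge1$,
\[
|X|^p_\psi(k)\asymp\int L(z,1/k)^p\,\dd\mu_\psi(z),
\]
with constants that depend only on $C_0$, $p$, and $r$.
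\end{theorem}

\begin{proof}
For bounded $k$, both sides are comparable to $1$. By \eqref{e.cyclic} and \eqref{e.L1}, we may therefore assume that $k$ is large and that $\psi=[P]$ with $\deg P\le2r$. The upper bound follows by multiplying the estimate of Proposition~\ref{p.upper} by $N^{p-1}$ and summing over $N$.

For the lower bound, take $m\ge2r$ in the definition of $\osc_i$. If $\eps=1/k$ and $z=z_i$ in Lemma~\ref{l.norms}, then $e^{it}=(w/z_i)^k$. That lemma thus applies to $g(w)=w^kP(w)-R(w)$ for every $R$ of degree at most $m$. Together with \eqref{e.poly}, it gives $\osc_i(U^k\psi)^2\ge c\,\mu_\psi(B_i)$. By \eqref{e.L2},
\begin{equation}\label{e.lowerstep}
\int L(z,1/k)^p\,\dd\mu_\psi(z)\le C\sum_iL_i^p\osc_i(U^k\psi)^2 .
\end{equation}

Write $U^k\psi=\sum_{l\ge0}f_l$, where $f_0$ is supported in $|n|\le1$ and $f_l$ in $2^{l-1}<|n|\le2^l$ for $l\ge1$. Put $w_{il}=2^{lp}\max\{1,L_i/2^l\}^{p+1}$. Summing two geometric series shows that $\sum_lw_{il}^{-1}\le CL_i^{-p}$. By the triangle and Cauchy--Schwarz inequalities,
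\[
L_i^p\osc_i(U^k\psi)^2\le C\sum_lw_{il}\osc_i(f_l)^2 .
\]
We sum over $i$ and use Lemma~\ref{l.bernstein}. The right-hand side of \eqref{e.lowerstep} is then at most $C\sum_l2^{lp}\|f_l\|^2\le C|X|^p_\psi(k)$.
\end{proof}

\begin{coro}\label{c.average}
Under the same assumptions, $|X|^p_\psi(k)$ is comparable to its Ces\`aro mean up to time $k$. In particular, $\beta^\pm_\psi(p)=\tilde\beta^\pm_\psi(p)$ for every $p>0$.
\end{coro}

\begin{proof}
The integral in Theorem~\ref{t.general} is non-decreasing in $k$. By \eqref{e.L1}, it grows by at most a bounded factor when $k$ is doubled.
\end{proof}

\section{The Fibonacci Quantum Walk}\label{s.4}

Define words by $s_{-1}=b$, $s_0=a$, and $s_{j+1}=s_js_{j-1}$. Their lengths satisfy $F_j=|s_j|\asymp\phi^j$. The Fibonacci subshift $\Omega$ consists of the sequences in $\{a,b\}^\Z$ all of whose finite subwords occur in some $s_j$. It is minimal and has a unique invariant probability measure $\PP$.

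Fix coins $C_a,C_b\in U(2)$ with non-zero diagonal entries, and let $U_\omega$ be the walk with coins $C_{\omega_n}$. By minimality, its spectrum $\Sigma$ does not depend on $\omega$. The density of states measure is
\[
\nu=\frac12\int\tr M_\omega\,\dd\PP(\omega).
\]
From now on, constants may depend on the coins, but not on $\omega$.

\subsection{Doubling via the Trace Recursion}

We divide each one-step matrix by a square root of its determinant, which is unimodular and independent of $z$. This changes no norms, and on $\partial\D$ the matrices now belong to $SU(1,1)$. Let $A_j(z)$ be the transfer matrix across $s_j$, and let $x_j=\frac12\tr A_j$. Then $A_{j+1}=A_{j-1}A_j$ and $x_{j+1}=2x_jx_{j-1}-x_{j-2}$. The Fricke--Vogt invariant
\begin{equation}\label{e.invariant}
\begin{split}
V(z)&=x_{j+1}^2+x_j^2+x_{j-1}^2-2x_{j+1}x_jx_{j-1}-1\\
&=-\tfrac14\det(A_jA_{j-1}-A_{j-1}A_j)
\end{split}
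\end{equation}
does not depend on $j$.

For each $j$, every $\omega\in\Omega$ is a concatenation of blocks $s_j$ and $s_{j-1}$, in which neither two blocks $s_{j-1}$ nor three blocks $s_j$ are consecutive. For $j\ge2$, the word $s_{j-1}s_j$ begins with $s_j$. Hence $\omega$ reads $s_j$ from every block boundary. The use of these partitions together with the Cayley--Hamilton theorem is due to Damanik, Killip, and Lenz \cite{DKL}.

\begin{lemma}\label{l.fibdoubling}
Suppose $z\in\partial\D$ and $\sup_j|x_j(z)|\le K$. Then $\|u\|_I\le C(K)\|u\|_{I'}$ for every $\omega$, every solution $u$ at $z$, and all adjacent intervals $I,I'$ of the same length.
\end{lemma}

\begin{proof}
Short intervals cause no difficulty, so we may choose $j\ge2$ with $10F_j\le|I|\le20F_j$. Put $A=A_j$ and $B=A_{j-1}$. We use the identities $A+A^{-1}=\tr A$ and $B+B^{-1}=\tr B$, together with
\[
AB+BA=(\tr A)B+(\tr B)A+\tr AB-\tr A\,\tr B .
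\]
They show that every word in $A^{\pm1},B^{\pm1}$ is a linear combination of $A^{-1}$, $1$, $B$, and $AB$. The coefficients are bounded in terms of $K$ and the length of the word.

The interval $I'$ contains consecutive blocks $s_j,s_{j-1},s_j$, with boundaries $n_0<n_1<n_2<n_3$, as well as $[n_3,n_3+F_j)$. The values of $u$ at these boundaries are $A^{-1}v$, $v$, $Bv$, and $ABv$, where $v=u(n_1)$. If $n$ is a boundary within a bounded number of blocks of $n_1$, then $u(n)$ is thus a bounded linear combination of $u(n_0),\dots,u(n_3)$. Since $\omega$ reads $s_j$ from all these points,
\[
\|u\|_{[n,n+F_j)}\le C\sum_{i=0}^3\|u\|_{[n_i,n_i+F_j)}\le C\|u\|_{I'} .
\]
A bounded number of such intervals $[n,n+F_j)$ cover $I$.
\end{proof}

The next lemma is the analog of a theorem of S\"ut\H{o} \cite{Su}; compare \cite{DMY1}. We include the argument because we need uniformity and general coins.

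\begin{lemma}\label{l.spectrum}
A point $z\in\partial\D$ belongs to $\Sigma$ if and only if $(x_j(z))$ is bounded, and the bound is uniform on $\Sigma$. Moreover, for $z\in\Sigma$ there is no $j\ge0$ with
\begin{equation}\label{e.escape}
|x_j|>1,\qquad|x_{j+1}|>1,\qquad|x_jx_{j+1}|>|x_{j-1}| .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{e.escape} is open, and by the recursion it passes from $j$ to $j+1$. If it holds at $z$, then a neighborhood of $z$ misses the spectra of the periodic walks generated by $s_i$ for all $i\ge j$. Suitable translates of these walks converge strongly, along a subsequence, to some $U_\omega$. Hence $z\notin\Sigma$.

Let $z\in\Sigma$ and $K=\max\{|x_{-1}|,|x_0|,|x_1|,2+\sqrt{1+|V|}\}$. Suppose that $j$ is the first index with $|x_j|>K$. If $|x_{j-1}|>1$, then \eqref{e.escape} holds at $j-1$. If $|x_{j-1}|\le1$, then \eqref{e.invariant} gives $(|x_{j+1}|-|x_j|)^2\le1+V$, so \eqref{e.escape} holds at $j$. Both cases are impossible, and so $\sup_j|x_j|\le K$.

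Conversely, suppose the traces are bounded. Cutting off a solution on $(N,2N]$ and $[-2N,-N)$ and using Lemma~\ref{l.fibdoubling}, we find $\operatorname{dist}(z,\Sigma)\le C/N$ for every $N$.
\end{proof}

Thus $U_\omega$ has the doubling property, with a constant independent of $\omega$.

\subsection{Moments and the Density of States}

Let $\tau_j(z)=\tau(z,I)$, where $I$ is any interval on which $\omega$ reads $s_j$. Every interval of length $4F_j$ contains a block $s_j$. By \eqref{e.growth}, for $z\in\Sigma$ and all $\omega$,
\begin{equation}\label{e.homogeneous}
\tau(z,I)\asymp\tau_j(z)\quad\text{whenever }|I|\asymp F_j .
\end{equation}

\begin{lemma}\label{l.dos}
Let $z\in\Sigma$, $0<\eps\le4$, and $\tau_j(z)\asymp1/\eps$. Then, for every $\omega$,
\[
L_\omega(z,\eps)\asymp F_j\asymp\nu(B(z,\eps))^{-1}.
\]
\end{lemma}

\begin{proof}
The first relation follows from \eqref{e.homogeneous} and \eqref{e.growth}. Proposition~\ref{p.measure} then gives
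\[
\tr M_\omega(B(z,\eps))\asymp\eps^2\sum_{|n|\le F_j}\|T_\omega(n,0;z)\|_{\mathrm{HS}}^2 .
\]
We integrate over $\omega$ and use the invariance of $\PP$:
\[
\nu(B(z,\eps))\asymp\frac{\eps^2}{F_j}\int\sum_{|m|\le F_j}\ \sum_{|n-m|\le F_j}\|T_\omega(n,m;z)\|_{\mathrm{HS}}^2\,\dd\PP(\omega).
\]
By \eqref{e.HS} and \eqref{e.homogeneous}, the double sum is comparable to $\tau_j(z)^2\asymp\eps^{-2}$.
\end{proof}

Combining this lemma with Theorem~\ref{t.general} and Corollary~\ref{c.average}, we obtain our main result.

\begin{theorem}\label{t.fib}
Let $C_a,C_b\in U(2)$ have non-zero diagonal entries. For every $\omega\in\Omega$, every unit vector $\psi$ supported in $[-r,r]$, every $p>0$, and every $k\ge1$,
\[
|X|^p_{\omega,\psi}(k)\asymp\int\nu(B(z,1/k))^{-p}\,\dd\mu_{\omega,\psi}(z),
\]
with constants that depend only on the coins, $p$, and $r$. Moreover, $\beta^\pm_{\omega,\psi}(p)=\tilde\beta^\pm_{\omega,\psi}(p)$.
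\end{theorem}

\begin{coro}[Pi\'echon's formula]\label{c.piechon}
Let $\psi$ be one of the standard basis vectors. Then, for all $p>0$ and $k\ge1$,
\[
\int|X|^p_{\omega,\psi}(k)\,\dd\PP(\omega)\asymp\int\nu(B(z,1/k))^{-p}\,\dd\nu(z).
\]
Thus the upper and lower phase-averaged transport exponents of order $p$ are the upper and lower generalized dimensions of $\nu$ of order $1-p$. For $p=1$, both sides are comparable to the number of arcs of length $1/k$ needed to cover $\Sigma$.
\end{coro}

\begin{proof}
By translation, we may take $\psi$ supported at $0$. The matrices $Q_N(z)$ have equal diagonal entries, since the transfer matrices lie in $SU(1,1)$. Proposition~\ref{p.measure} therefore gives $\mu_{\omega,\psi}(B_i)\asymp\tr M_\omega(B_i)$ for the arcs $B_i$ of Section~\ref{s.3}. By \eqref{e.L2} and Lemma~\ref{l.dos}, both sides are comparable to $\sum_i\nu(B_i)^{1-p}$.
\end{proof}

\subsection{Transport Exponents via the Trace Map}

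We now let $C_a$ and $C_b$ be the rotations by distinct angles $\theta_a,\theta_b\in(-\frac\pi2,\frac\pi2)$, as in \cite{DFV}. The one-step matrices are $\sec\theta\left(\begin{smallmatrix}z^{-1}&-\sin\theta\\-\sin\theta&z\end{smallmatrix}\right)$, and \eqref{e.invariant} gives\footnote{The invariant printed in \cite{DFV} is this one with $\theta_b$ replaced by $-\theta_b$.}
\[
V(z)=\Big(\frac{\sin\theta_a-\sin\theta_b}{\cos\theta_a\cos\theta_b}\Big)^2(\Im z)^2,\qquad z\in\partial\D .
\]
This vanishes only at $z=\pm1$. There the matrices commute, and $|x_j|=\cosh y_j$, where $y_{-1}=\artanh(\sin\theta_b)$, $y_0=\artanh(\sin\theta_a)$, and $y_{j+1}=y_j+y_{j-1}$. By Lemma~\ref{l.spectrum}, $V$ has a zero on $\Sigma$ if and only if
\begin{equation}\label{e.critical}
\phi\,\artanh(\sin\theta_a)+\artanh(\sin\theta_b)=0 .
\end{equation}

We record two facts about $SU(1,1)$. First, a direct computation gives
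\begin{equation}\label{e.commutator}
-\tfrac14\det(XY-YX)\le\big(|\Im X_{11}|\,|Y_{12}|+|\Im Y_{11}|\,|X_{12}|\big)^2 .
\end{equation}
Second, let $Q^{(j)}(z)$ be the matrix $Q_{[0,F_j)}(z)$ of a sequence that reads $s_j$ from $0$. For $z\in\partial\D$ it has equal diagonal entries. Hence $Q^{(j)}=\tau_j\,g_j^*g_j$ for some $g_j\in SU(1,1)$.

\begin{lemma}\label{l.subballistic}
For $z\in\partial\D$ and $j\ge0$,
\[
\tau_{j+3}\ge\big(5+4\sqrt{1+V}\,\big)^{1/2}\,\tau_j+2\tau_{j-1}.
\]
\end{lemma}

\begin{proof}
We have $s_{j+3}=s_js_{j-1}s_js_js_{j-1}$. Place the origin at the start of the second $s_j$. The three blocks $s_j$ then contribute the form $\tau_j\,g_j^*(1+X^*X+Y^*Y)g_j$, where $X=g_jA_jg_j^{-1}$ and $Y=g_jA_{j+1}^{-1}g_j^{-1}$. With $s=|X_{12}|^2+|Y_{12}|^2$,
\[
\det(1+X^*X+Y^*Y)=3+\tr X^*X+\tr Y^*Y+\tr\big(X^*X(Y^*Y)^{-1}\big)\ge9+4s .
\]
By \eqref{e.invariant}, \eqref{e.commutator}, and Cauchy--Schwarz, $V\le s(2+s)$. That is, $1+s\ge\sqrt{1+V}$. The claim follows because $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices.
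\end{proof}

The trace map is $\TT(x,x',x'')=(2xx'-x'',x,x')$. The curves
\[
\ell_j(t)=(x_{j+1},x_j,x_{j-1})(e^{it})
\]
satisfy $\ell_{j+1}=\TT\circ\ell_j$. The next lemma identifies $\tau_j$ with the speed of $\ell_j$.

\begin{lemma}\label{l.derivative}
Let $V_0>0$. For $z=e^{it}\in\Sigma$ with $V(z)\ge V_0$ and for $j\ge2$,
\[
|\ell_j'(t)|\asymp\tau_j(z),\qquad|\ell_j(t')-\ell_j(t)|\asymp\tau_j(z)|t'-t|\quad\text{if }|t'-t|\le c/\tau_j(z).
\]
The constants depend only on the coins and $V_0$.
\end{lemma}

\begin{proof}
Recall that $\omega$ reads $s_j$ from both ends of each block. By Lemma~\ref{l.perturb} and \eqref{e.complexdoubling}, the matrices $g_jA_j(\zeta)g_j^{-1}$ and $g_jA_{j-1}(\zeta)g_j^{-1}$, with $g_j=g_j(z)$, are therefore bounded for $|\zeta-z|\le c/\tau_j$. So $\ell_j$ is bounded on a complex disk of radius $c/\tau_j$ about $t$. On a smaller disk, Cauchy's estimates give $|\ell_j'|\le C\tau_j$ and $|\ell_j''|\le C\tau_j^2$. It remains to show that $|\ell_j'(t)|\ge c\tau_j$.

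Put $X=g_jA_j(z)g_j^{-1}$ and $Y=g_jA_{j-1}(z)g_j^{-1}$. We have $T_n(e^{it})=e^{-itJ/2}T_n(1)e^{-itJ/2}$, and $T^{-1}J=JT^*$ for $T\in SU(1,1)$. Differentiating the product, we find
\[
\frac{\dd x_j}{\dd t}=-\frac i2\tr\big(A_jJQ^{(j)}\big)=\tau_j\,\Im X_{11}.
\]
Suppose $|x_j|\le1$. Then $|X_{12}|^2=x_j^2+(\Im X_{11})^2-1\le(\Im X_{11})^2$. Since $Y$ is bounded, \eqref{e.commutator} gives $\sqrt{V}\le C|\Im X_{11}|$. This proves the lower bound for such $j$.

The derivative of $\TT$ is bounded along the orbit, and $\tau_{j+1}\ge\tau_j$. It thus suffices to show that the indices with $|x_j|\le1$ occur with bounded gaps. Suppose $|x_i|>1$ for $j\le i\le j+n$. Since \eqref{e.escape} fails, $\log|x_{i-1}|\ge\log|x_i|+\log|x_{i+1}|$ for $j\le i<j+n$. Hence the last four of these $x_i$ have modulus $1+O(\phi^{-n})$. The recursion then forces the product of the last three to be $1+O(\phi^{-n})$. So $V=O(\phi^{-n})$, which bounds $n$.
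\end{proof}

We use the following known facts about $\TT$ on the invariant surfaces
\[
x^2+x'^2+x''^2-2xx'x''-1=V>0 .
\]
\begin{itemize}
\item The set $\Lambda_V$ of points with bounded full orbit is a compact, locally maximal, transitive hyperbolic set \cite{Can,Cas,DG09}. Its topological entropy is $\log\phi$; see \cite{DGY}.
\item The systems on the sets $\Lambda_V$ are conjugate and vary continuously with $V$. The stable manifolds of corresponding points form two-dimensional center-stable manifolds, whose union is the set of points with $V>0$ and bounded forward orbit \cite[Section~2]{DMY1}. The local leaves vary continuously in the $C^1$ topology \cite{HPS}.
\item Let $\chi=\log\|D\TT|_{E^u}\|$ and $\chi(\mm)=\int\chi\,\dd\mm$. If $\mm_V$ is the measure of maximal entropy on $\Lambda_V$, then $d_V=\log\phi/\chi(\mm_V)$ is the dimension of the density of states of the Fibonacci Hamiltonian with coupling $2\sqrt V$ \cite{DGY}. It tends to $1$ as $V\to0$ \cite{DG12}.
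\end{itemize}
For $p>0$, define
\[
b_V(p)=\max_\mm\frac{\log\phi-p^{-1}(\log\phi-h(\mm))}{\chi(\mm)},
\]
where $\mm$ runs over the invariant probability measures on $\Lambda_V$ and $h$ is the entropy. By the variational principle, $s=p\,b_V(p)$ is the number for which $-s\chi$ has pressure $(1-p)\log\phi$. Note that $b_V(p)\ge d_V$.

\begin{prop}\label{p.local}
Let $z_0\in\Sigma$ with $V=V(z_0)>0$, and let $p,\delta>0$. For every sufficiently small arc $K$ centered at $z_0$ and all large $k$,
\[
k^{p\,b_V(p)-\delta}\le\int_K\nu(B(z,1/k))^{-p}\,\dd\nu(z)\le k^{p\,b_V(p)+\delta}.
\]
Moreover, for $\nu$-almost every $z\in K$, we have $\nu(B(z,1/k))\le k^{-d_V+\delta}$ for all large $k$.
\end{prop}

\begin{proof}
Fix a small $c_1>0$ for use in Lemma~\ref{l.derivative}, and then $\eta>0$ much smaller than $c_1$ and $\delta$. Write $z_0=e^{it_0}$. For some $n$, the point $\ell_n(t_0)$ lies on the local stable manifold of a point $q_0\in\Lambda_V$, within distance $\eta$ of $q_0$. Let $\Gamma=W^u_{\mathrm{loc}}(q_0)\cap\Lambda_V$.

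Vectors tangent to the center-stable manifolds have bounded forward iterates, whereas $|\ell_j'(t_0)|\asymp\tau_j(z_0)\to\infty$. Hence $\ell_n$ is transverse to the local center-stable manifolds near $t_0$. The orbits $(\ell_j(t))_j$ with $e^{it}\in\Sigma$ are uniformly bounded. By compactness, for $n$ large and $t$ near $t_0$, they stay near $\Lambda_V$ from time $n$ on, so $\ell_n(t)$ lies on one of these local leaves. Conversely, every intersection of $\ell_n$ with a leaf belongs to the spectrum, by Lemma~\ref{l.spectrum}. Sliding along the leaves therefore defines a homeomorphism $\pi$ from a neighborhood of $z_0$ in $\Sigma$ onto a neighborhood of $q_0$ in $\Gamma$.

After shrinking these neighborhoods, we have $|\ell_{n+j}(t)-\TT^j\pi(e^{it})|\le C\eta$ for all $j\ge0$. Transverse vectors grow at the unstable rate, so Lemma~\ref{l.derivative} gives
\begin{equation}\label{e.birkhoff}
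\log\tau_{n+j}(z)=\sum_{i<j}\chi(\TT^i\pi z)+O(\delta j+1).
\end{equation}

Next we compare arcs with the Bowen balls
\[
\Gamma_j(q,\rho)=\{q'\in\Gamma:|\TT^iq'-\TT^iq|\le\rho\text{ for }0\le i\le j\}.
\]
Let $z=e^{it}$ and $z'=e^{it'}$ be points of $\Sigma$ near $z_0$. If $|t-t'|\le c_1/\tau_{n+j}(z)$, then Lemma~\ref{l.derivative} gives $\pi z'\in\Gamma_j(\pi z,Cc_1)$. Otherwise there is $0\le i\le j$ with $cc_1\le\tau_{n+i}(z)|t-t'|\le c_1$, and the same lemma gives $\pi z'\notin\Gamma_j(\pi z,c'c_1)$ for a constant $c'>0$. Thus the image of $\Sigma\cap B(z,c_1/\tau_{n+j}(z))$ lies between two Bowen balls of order $j$ and fixed radii.

Let $s=p\,b_V(p)$. Restrict the equilibrium state of $-s\chi$ to a product neighborhood of $q_0$, and project it to $\Gamma$ along stable manifolds. By the Gibbs property \cite{B}, the resulting measure gives $\Gamma_j(q,\rho)$ a mass comparable to
\[
\exp\Big(-s\sum_{i<j}\chi(\TT^iq)\Big)\,\phi^{(p-1)j}.
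\]
Let $\varrho$ be its pullback under $\pi$. Choose $j$ with $\tau_{n+j}(z)\asymp k$, so that $j=O(\log k)$. By \eqref{e.birkhoff} and Lemma~\ref{l.dos},
\[
\varrho(B(z,1/k))=k^{-s+O(\delta)}\,\nu(B(z,1/k))^{1-p},
\]
uniformly for $z\in\Sigma\cap K$ and large $k$. Summing over maximal $1/k$-separated sets, we obtain the first claim with $O(\delta)$ in place of $\delta$. This suffices, since $\delta$ is arbitrary.

The same construction with $s=p=0$ starts from $\mm_V$ and gives $\varrho(B(z,1/k))\asymp\nu(B(z,1/k))$. So $\varrho$ and $\nu$ are equivalent on $K$. The second claim now follows from Birkhoff's theorem, \eqref{e.birkhoff}, and Lemma~\ref{l.dos}.
\end{proof}

\begin{theorem}\label{t.exponents}
Let $\theta_a\ne\theta_b$. Put $\mathcal V=V(\Sigma)\setminus\{0\}$ and $b(p)=\sup_{V\in\mathcal V}b_V(p)$.
\begin{enumerate}
\item For every standard basis vector $\psi$ and every $p>0$,
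\[
\lim_{k\to\infty}\frac{\log\int|X|^p_{\omega,\psi}(k)\,\dd\PP(\omega)}{p\log k}=b(p).
\]
\item For every $\omega$ and every unit vector $\psi$ supported in $[-r,r]$, we have $|\beta^\pm_{\omega,\psi}(p)-b(p)|\le(4r+2)/p$. In particular,
\[
\lim_{p\to\infty}\beta^\pm_{\omega,\psi}(p)=\sup_{V\in\mathcal V}\ \max_{\mm}\frac{\log\phi}{\chi(\mm)},
\]
where $\mm$ runs over the invariant probability measures on $\Lambda_V$.
\item For almost every $\omega$, all finitely supported unit vectors $\psi$, and all $p>0$,
\[
\sup_{V\in\mathcal V}d_V\le\beta^-_{\omega,\psi}(p)\le\beta^+_{\omega,\psi}(p)\le b(p),
\qquad\lim_{p\to0}\beta^\pm_{\omega,\psi}(p)=\sup_{V\in\mathcal V}d_V .
\]
\item If \eqref{e.critical} fails, then for every $\omega$, every finitely supported unit vector $\psi$, and every $p>0$,
\[
0<\beta^-_{\omega,\psi}(p)\le\beta^+_{\omega,\psi}(p)\le\frac{\log\phi}{\log\lambda_*}<1,
\]
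where $\lambda_*$ is the positive root of $\lambda^4=(5+4\sqrt{1+\min\mathcal V}\,)^{1/2}\lambda+2$. If \eqref{e.critical} holds, then $b(p)=1$ for all $p$, and $\beta^\pm_{\omega,\psi}(p)=1$ for almost every $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Corollary~\ref{c.piechon} and Proposition~\ref{p.local}, the lower limit is at least $b(p)$. If \eqref{e.critical} fails, then finitely many arcs as in Proposition~\ref{p.local} cover $\Sigma$, so the upper limit is at most $b(p)$. If \eqref{e.critical} holds, then $1\in\Sigma$. This point is not isolated, by \eqref{e.Mdoubling}, so $\inf\mathcal V=0$ and $b(p)\ge\sup d_V=1$. The upper limit is at most $1$, because the walk moves at most one site per step. Hence the limit exists and $b(p)=1$.

(2) By \eqref{e.cyclic} and \eqref{e.poly}, both $\mu_{\omega,\psi}$ and $\nu$ give mass at least $ck^{-4r-2}$ to each arc $B(z,1/k)$ with $z\in\Sigma$. Let $\Theta=\sup_{z\in\Sigma}\nu(B(z,1/k))^{-1}$. By \eqref{e.L2} and Lemma~\ref{l.dos}, the integrals in Theorem~\ref{t.fib} and Corollary~\ref{c.piechon} both lie between $ck^{-4r-2}\Theta^p$ and $\Theta^p$. Now use (1).

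(3) By \eqref{e.cyclic}, $\mu_{\omega,\psi}\le C\tr M_\omega$. The upper bound follows from Theorem~\ref{t.fib} and (1), by applying Markov's inequality and the Borel--Cantelli lemma along $k=2^n$ for rational $p$. It extends to all $p$, since $\beta^+$ is monotone in $p$ and $b$ is convex in $1/p$, hence continuous.

For the lower bound, note that a given $\nu$-null set is $\tr M_\omega$-null for almost every $\omega$. Also, $\mu_{\omega,\psi}(K)>0$ for every arc $K$ centered in $\Sigma$, by \eqref{e.poly}. The second part of Proposition~\ref{p.local} and Theorem~\ref{t.fib} thus give $\beta^-_{\omega,\psi}(p)\ge d_{V(z_0)}-\delta$. Countably many pairs $(z_0,\delta)$ suffice to reach the supremum.

It remains to show that $b(p)\to\sup d_V$ as $p\to0$. This is clear under \eqref{e.critical}, so assume that \eqref{e.critical} fails, in which case $\mathcal V$ is compact. A maximizing measure for $b_V(p)$ has entropy at least $(1-p)\log\phi$, and so it converges to $\mm_V$ as $p\to0$. Hence $b_V(p)$ decreases to $d_V$. Both are continuous in $V$, and Dini's theorem applies.

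(4) Positivity follows from \eqref{e.L1} and Theorem~\ref{t.general}. Lemma~\ref{l.subballistic} gives $\tau_j(z)\ge c\lambda_*^j$ on $\Sigma$, so $L_\omega(z,1/k)\le Ck^{\log\phi/\log\lambda_*}$ by Lemma~\ref{l.dos}. Since $\phi^4=3\phi+2$ and $\min\mathcal V>0$, we have $\lambda_*>\phi$. The statement about \eqref{e.critical} follows from (3) and the proof of (1).
\end{proof}

\begin{remark}
For an individual phase and a fixed $p$, Theorem~\ref{t.fib} gives the moments up to constants, and hence both exponents. We do not decide whether $\beta^-_{\omega,\psi}(p)=\beta^+_{\omega,\psi}(p)$, or whether these numbers depend on $\omega$. Both questions now concern only the measures $\mu_{\omega,\psi}$ and $\nu$.
\end{remark}

\end{document}
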